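\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\econ}{\mathbf{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\operatorname{poly}}

\title{When are Simple Economies Almost Optimal?\\ A Dichotomy for Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller of $m$ items can recruit $n$ bidders from many market segments, where a segment is a distribution over valuations. How many different segments must the seller approach in order to earn almost as much as with the best mix of bidders? Ban, Cohen, Dobzinski and Ashlagi studied this question for a single item. We study it for optimal Bayesian combinatorial auctions.

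For additive bidders, unit-demand bidders, and additive bidders with any known downward-closed constraint, $\poly(m/\eps)$ segments yield a $(1-\eps)$-fraction of the ideal revenue. This holds for every $n$, for unbounded and arbitrarily correlated item values, and with exact incentive compatibility. For additive bidders the tight dependence on $m$ is linear.

For gross substitutes, in contrast, $2^{\Omega(m)}$ segments are needed to guarantee any constant fraction of the ideal revenue. This is tight, since $2^{O(m)}\poly(1/\eps)$ segments yield a $(1-\eps)$-fraction for arbitrary valuations. The exponential bound is caused by incentives: $\poly(m/\eps)$ segments yield a $(1-\eps)$-fraction of the ideal welfare for all subadditive valuations.
\end{abstract}

\section{Introduction}

The revenue of an auction depends on who attends it. Since the work of Bulow and Klemperer \cite{BK96}, much attention has been given to the number of bidders, also in multi-item auctions \cite{EFFTW17}. Ban, Cohen, Dobzinski and Ashlagi \cite{BCDA21} asked instead about their diversity. Every additional market segment requires its own marketing effort, so a seller would like to know whether a few segments can replace the best mix. For a single item the answer is positive. They showed that one segment yields a constant fraction of the best attainable revenue. For the second-price auction, they showed that a number of segments that depends only on $\eps$ yields a $(1-\eps)$-fraction.

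Most sellers have more than one item. Optimal mechanisms for several items have no known characterization, may need infinite menus, and may draw their revenue from arbitrarily rare valuations \cite{HN13}. In this paper we ask whether a few segments still suffice. The answer turns out to depend sharply on the class of valuations.

Formally, there are $m$ items, and a valuation is a monotone function $v:2^{[m]}\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$. We are given a finite set $D$ of distributions over valuations. An \emph{economy} has $n$ bidders with independent valuations, each distributed according to some member of $D$. It is \emph{$k$-simple} if it uses at most $k$ different members. Mechanisms may be randomized, and they must be Bayesian incentive compatible (BIC) and interim individually rational. The revenue of an economy is the supremum of the expected revenues of such mechanisms. The \emph{ideal revenue}, which we assume to be finite, is the largest revenue of an economy.

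A distribution is \emph{constrained additive} if its valuations have the form $v(S)=\max\{\sum_{j\in T}v_j: T\subseteq S,\ T\in\mathcal F\}$. Here $\mathcal F$ is a downward-closed family that is fixed for the distribution, and $(v_1,\dots,v_m)$ is a non-negative random vector with any joint law. Additive and unit-demand bidders are special cases. Our main positive result is the following.

\medskip\noindent\textbf{Theorem: }If the distributions in $D$ are constrained additive, then for every $n$ and $\eps>0$ some $\poly(m/\eps)$-simple economy obtains a $(1-\eps)$-fraction of the ideal revenue. For arbitrary distributions, some $2^{O(m)}\poly(1/\eps)$-simple economy does.

\medskip\noindent The proof shows more. Given any mechanism for any economy, it builds a simple economy in which every bidder faces exactly the interim menu of an original bidder, with allocations and payments scaled by the same factor $1-O(\eps)$.

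Some dependence on $m$ is unavoidable. Let $n=m$, and let segment $j$ have value $1$ for item $j$ and no value for the other items. Then $(1-\eps)m$ segments are needed. For additive bidders this example is the worst, up to a factor that depends only on $\eps$.

\medskip\noindent\textbf{Theorem: }If all valuations are additive, then some $O(m\log(1/\eps)/\eps^2)$-simple economy obtains a $(1-\eps)$-fraction of the ideal revenue.

\medskip\noindent One might expect the polynomial bound to hold as long as the items are substitutes. Our main negative result rules this out, even for multiples of matroid rank functions. These valuations are gross substitutes \cite{PL17}.

\medskip\noindent\textbf{Theorem: }For every $\alpha>0$ there is $c>0$ such that, for all large $m$, there is an instance with gross substitutes valuations in which every $2^{cm}$-simple economy obtains less than an $\alpha$-fraction of the ideal revenue. With $2^{m^{0.99}}$ segments, the fraction can be as low as $O(1/\sqrt{\log m})$.

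\medskip\noindent Fix any target fraction strictly between $0$ and $1$. By the three theorems, the number of segments needed in the worst case is $\Theta(m)$ for additive valuations and $m^{\Theta(1)}$ for constrained additive valuations. It is $2^{\Theta(m)}$ for each of the classes of gross substitutes, submodular, XOS, subadditive and general valuations. Notice that a multiple of a matroid rank function is itself additive subject to a constraint. The only difference from the positive result is that the constraint is now private.

Our last result shows that in the hard instances diversity is needed only because of incentives.

\medskip\noindent\textbf{Theorem: }If all valuations are subadditive, then some $O(m^2/\eps^3)$-simple economy obtains a $(1-\eps)$-fraction of the largest expected welfare of any economy.

\medskip\noindent The closest earlier work is \cite{BCDA21}, and we know of no previous treatment of its question for heterogeneous items. We take from it the ideas of sampling bidders and replicating them, and of discarding surplus bidders at the end. Its grouping of distributions by their quantiles has no direct counterpart in our setting. The bidder selection problem \cite{MNPR20,SS21,GXZ24} is related, but it limits the number of bidders and not the number of distributions, and these papers concern single-parameter bidders. Ex ante relaxations \cite{A14,CM16} decouple the bidders of a multi-item auction, in general at the cost of a constant factor. Transformations of approximately BIC mechanisms into BIC ones \cite{COVZ21} lose an additive term that depends on a bound on the values, and we have no such bound.

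We work with interim allocation rules, following \cite{B91,CDW12}. Border's theorem describes the feasible rules for additive bidders, but a tractable description is unlikely already for unit-demand bidders \cite{GNR15}. We therefore prove feasibility directly. We combine importance sampling, as in graph sparsification \cite{BK96b}, with the tensorization of maximal correlation \cite{W75}. The negative result uses matroids of the kind constructed by Balcan and Harvey \cite{BH11}, in the form given in \cite{BKSYY23}. Such matroids were used for communication lower bounds in \cite{DRV22}, and matroid-based valuations are known to make revenue maximization computationally hard \cite{CW20}. We also use equal-revenue levels \cite{HN13}, a standard virtual-value bound on payments (see \cite{CDW16}), and polynomials in the way they are used in secret sharing \cite{S79}.

Our results are existential, and we have not optimized the polynomial in the first theorem. We do not know whether a near-linear number of segments suffices for unit-demand bidders. We also do not know whether the positive results on revenue hold when dominant strategies are required.

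\section{$(1-\eps)$-Approximation for Multi-Item Auctions}\label{sec:main}

One definition covers both parts of the first theorem. We say that $D$ has \emph{dimension at most $d$} if the following holds. There are at most $d$ nonempty bundles, called \emph{lots}. Each $\D\in D$ has a downward-closed family of \emph{feasible collections}, each consisting of pairwise disjoint lots. Every valuation $v$ in the support of $\D$ satisfies:
\begin{enumerate}
\item[(i)] the value of the union of a feasible collection $C$ is $\sum_{\ell\in C}v(\ell)$;
\item[(ii)] every bundle $S$ contains the union of a feasible collection whose value is $v(S)$.
\end{enumerate}
Constrained additive distributions have dimension at most $m$, with single items as lots. Every $D$ has dimension at most $2^m$: let all nonempty bundles be lots, and let a collection be feasible if it has at most one lot.

\begin{theorem}\label{thm:main}
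Let $D$ have dimension at most $d$. For every $n$ and $\eps>0$, some $O(m^3d^5/\eps^{12})$-simple economy obtains a $(1-\eps)$-fraction of the ideal revenue.
\end{theorem}

Fix $\eps<1/10$, an economy $\econ$ with distributions $\D_1,\dots,\D_n$, and a mechanism $\M$ for $\econ$ with revenue $R>0$. We will obtain revenue $(1-4\eps)R$ in a simple economy. The theorem follows by taking $R$ close to the ideal revenue and rescaling $\eps$.

Roughly speaking, we sample a few bidders, replicate them, and run $\M$ on a partly simulated profile. A bidder is active if her valuation gives her a noticeable chance of winning. Active bidders are few, so almost all of them can take part in the simulation. Inactive bidders may be numerous and may together win most of the items. They share the lots that $\M$ gives to simulated inactive bidders. The resulting allocation probabilities are close to the original ones only on average, which is not enough for incentive compatibility. A final step makes them exactly proportional to the original ones, for every valuation.

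\subsection{Interim Rules}\label{sec:interim}

The seller can replace a bidder by a \emph{dummy}: draw the valuation herself, and ignore the dummy's allocation and payment. The other bidders are not affected. We may therefore assume that the expected payment $r_i$ of each bidder $i$ is non-negative. We have $\sum_i r_i=R$.

We may also assume that $\M$ gives each bidder a feasible collection. Indeed, by (ii) her bundle can be shrunk without changing its value for the reported valuation, and by monotonicity this cannot make a false report more attractive.

Let $x_{i\ell}(v)$ be the probability that bidder $i$ gets lot $\ell$ when she reports $v$, and let $p_i(v)$ be her expected payment. By (i), her utility from reporting $v'$ is $\sum_\ell v(\ell)x_{i\ell}(v')-p_i(v')$. Throughout, $\|\cdot\|$ is the $\ell_1$-norm. At most $m$ lots are allocated at a time, so
\begin{equation}\label{eq:mass}
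\sum_i\E\|x_i\|\le m .
\end{equation}

In any economy, call a rule $(z_c)$ \emph{implementable} if some procedure allocates disjoint feasible collections so that bidder $c$, given her valuation $v$, gets lot $\ell$ with probability $z_{c\ell}(v)$. Incentives play no part in this definition. A non-negative rule that is pointwise below an implementable rule is implementable, since lots can be discarded at random.

\begin{lemma}\label{lem:scale}
Consider an economy of $N$ bidders, each a copy of a bidder of $\econ$, and let $R'$ be the sum of $r_i$ over these copies. Suppose that the rule that assigns $\beta x_i$ to every copy of $i$ is implementable. Then some economy of $n$ bidders, with no additional distributions, has revenue at least $\beta\min\{1,n/N\}R'$.
\end{lemma}
\begin{proof}
Charge a copy of $i$ who reports $v$ the amount $\beta p_i(v)$. All interim utilities are $\beta$ times those in $\M$, so the mechanism is BIC and individually rational. If $N>n$, keep the $n$ bidders with the largest expected payments and replace the others by dummies. If $N<n$, add further copies and ignore them.
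\end{proof}

\subsection{Sampling a Simple Economy}\label{sec:sample}

Set
$$\delta=\frac{\eps^4}{(24d)^2},\qquad \eta=\frac{\eps^4\delta}{(24m)^2d}.$$
A valuation $v$ is \emph{active} for $i$ if $\|x_i(v)\|\ge\delta$, and \emph{inactive} otherwise. Let $a_i$ be the probability that $i$ is active. Define
$$b_i=\frac{\E\|x_i\|}{\delta}+\frac1n+\frac{r_i}{R},\qquad t_i=\max\{1,\lfloor\eta/b_i\rfloor\}.$$
Then $a_i\le b_i$, and $\sum_ib_i\le3m/\delta$ by \eqref{eq:mass}. Moreover,
\begin{equation}\label{eq:t}
1/t_i\le 2b_i/\eta,\qquad\text{and}\qquad t_ib_i\le\eta\ \text{ whenever } t_i\ge2 .
\end{equation}

Let $\xi_1,\dots,\xi_n$ be independent bits with $\Pr[\xi_i=1]=1/t_i$. The economy $\econ_\xi$ has $t_i\xi_i$ copies of bidder $i$. We call its bidders \emph{real}. If $0\le g_i\le\lambda b_i$ for all $i$, then \eqref{eq:t} gives
\begin{equation}\label{eq:var}
\E\Big[\sum_it_i\xi_ig_i\Big]=\sum_ig_i,\qquad \Var\Big(\sum_it_i\xi_ig_i\Big)=\sum_i(t_i-1)g_i^2\le\eta\lambda\sum_ig_i .
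\end{equation}

Given $\xi$ and the real valuations, we fill $n$ \emph{seats} with valuations $V=(V_1,\dots,V_n)$, independently for each $i$:
\begin{enumerate}
\item If some copy of $i$ is active, a uniformly random active copy takes seat $i$.
\item Otherwise a dummy takes the seat. The dummy is drawn from $\D_i$, conditioned either on being active or on being inactive. We choose between the two at random, so that overall $\Pr[V_i\text{ is active}\mid\xi]=t_i\xi_ia_i$.
\end{enumerate}
The second step is possible because the first occurs with probability at most $t_i\xi_ia_i\le1$. The pairs $(\xi_i,V_i)$ are independent, and after averaging over $\xi_i$ the law of $V_i$ is exactly $\D_i$. An active copy of $i$, whatever her valuation, gets the seat with probability at least
\begin{equation}\label{eq:seat}
(1-a_i)^{t_i-1}\ge1-\eta .
\end{equation}

The next lemma says that fixing the sample has little effect on any statistic of the seats.

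\begin{lemma}\label{lem:corr}
For every function $g$ with values in $[0,1]$, we have $\Var(\E[g(V)\mid\xi])\le\eta\Var g(V)\le\eta\,\E[g(V)]$.
\end{lemma}
\begin{proof}
First let $g$ depend only on $V_i$. If $t_i=1$ or $a_i=0$, the left side is zero. Otherwise let $g_1$ and $g_0$ be the means of $g$ over active and over inactive valuations. Then $\E[g\mid\xi]=g_0+t_i\xi_ia_i(g_1-g_0)$, whose variance is $(t_i-1)a_i^2(g_1-g_0)^2$. On the other hand, $\Var g\ge a_i(1-a_i)(g_1-g_0)^2$. The first inequality follows because $(t_i-1)a_i/(1-a_i)\le t_ia_i\le\eta$.

An inequality of this form passes from single coordinates to functions of independent pairs \cite{W75}; Appendix~\ref{app} includes the proof. The second inequality holds because $g^2\le g$.
\end{proof}

For each $\xi$ we now describe an implementable rule $z$ for $\econ_\xi$. For a copy $c$ of $i$ write $x_c=x_i$. The \emph{deficit} of $z$ is
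$$\sum_c\E\|(x_c-z_c)^+\| ,$$
where the expectation is over the valuation of $c$.

\subsection{Approximating the Active Valuations}

Run $\M$ on $V$, and give every seated real bidder the lots of her seat. Active bidders without a seat get nothing.

\begin{lemma}\label{lem:active}
In expectation over $\xi$, active valuations contribute at most $2m\sqrt{\eta d/\delta}$ to the deficit.
\end{lemma}
\begin{proof}
Let $x^\xi_{i\ell}(v)$ be the probability, given $\xi$, that $\M$ gives lot $\ell$ to seat $i$ on the profile $(v,V_{-i})$. It does not depend on $\xi_i$, and its mean is $x_{i\ell}(v)$. By Lemma~\ref{lem:corr} its variance is at most $\eta x_{i\ell}(v)$. Hence, for an active $v$,
$$\E_\xi\|x_i^\xi(v)-x_i(v)\|\le\sum_\ell\sqrt{\eta x_{i\ell}(v)}\le\sqrt{\eta d\|x_i(v)\|}\le\sqrt{\eta d/\delta}\,\|x_i(v)\| .$$
By \eqref{eq:seat}, a copy $c$ of $i$ has $z_c(v)\ge(1-\eta)x_i^\xi(v)$. Therefore
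$$\|(x_i(v)-z_c(v))^+\|\le\eta\|x_i(v)\|+\|x_i^\xi(v)-x_i(v)\| .$$
The number of copies of $i$ has mean $1$ and is independent of $x_i^\xi$. Summing over $i$ and using \eqref{eq:mass} gives the bound $m(\eta+\sqrt{\eta d/\delta})\le 2m\sqrt{\eta d/\delta}$.
\end{proof}

\subsection{Approximating the Inactive Valuations}

A lot is \emph{free} if $\M$ gives it to a seat with an inactive valuation. Such a seat is always held by a dummy. Let $y_{i\ell}=\E[x_{i\ell}\cdot\one\{i\text{ is inactive}\}]$, and define the supply of lot $\ell$ and the demand for it by
$$f_\ell=\Pr[\ell\text{ is free}\mid\xi],\qquad Y_\ell=\sum_it_i\xi_iy_{i\ell}.$$
Both have mean $\sum_iy_{i\ell}\le1$. Both have variance at most $\eta$: the first by Lemma~\ref{lem:corr}, and the second by \eqref{eq:var} with $\lambda=\delta$. Thus
\begin{equation}\label{eq:supply}
\E_\xi|Y_\ell-f_\ell|\le2\sqrt\eta .
\end{equation}

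Every inactive real bidder $c$ with valuation $v$ \emph{requests} at most one lot, choosing $\ell$ with probability $x_{c\ell}(v)/\delta$. These probabilities sum to less than $1$. A free lot $\ell$ is \emph{released} with probability $\min\{1,Y_\ell/f_\ell\}$. A released lot goes to a uniformly random bidder among those who requested it, if there is one. The allocation is feasible: the lots allocated by $\M$ are disjoint, and $\{\ell\}$ is feasible for $c$ whenever $x_{c\ell}(v)>0$.

\begin{lemma}\label{lem:inactive}
For every $\xi$ and $\ell$, inactive valuations contribute at most $|Y_\ell-f_\ell|+2\sqrt\delta$ to coordinate $\ell$ of the deficit.
\end{lemma}
\begin{proof}
Fix $\xi$ and drop the index $\ell$. We may assume that $Y>0$. Let $G$ indicate that the lot is released, so that $\varphi:=\E[G]=\min\{f,Y\}$. Let $Q_c$ indicate that $c$ requests the lot, let $Q=\sum_cQ_c$, and let $\mu=\E[Q]=Y/\delta$. The $Q_c$ are independent of each other, though not of $G$. We use the convention $0/0=0$.

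Given that $c$ requests the lot, her valuation has no further effect. She gets the lot with probability $s_c=\E[GQ_c/Q]/\E[Q_c]$. Thus $z_c(v)=s_cx_c(v)/\delta$ for all inactive $v$, and her contribution to the deficit is
$$\delta\,\E[Q_c]\,(1-s_c/\delta)^+=\big(\delta\,\E[Q_c]-\E[GQ_c/Q]\big)^+ .$$
Let $B$ be the set of bidders whose contribution is positive. Put $Q_B=\sum_{c\in B}Q_c$ and $\mu_B=\E[Q_B]$. The total contribution is $\delta\mu_B-\E[GQ_B/Q]$. Since $Q_B\le Q$,
$$\left|\frac{Q_B}{Q}-\frac{\mu_B}{\mu}\right|\le\frac{|Q-\mu|+|Q_B-\mu_B|}{\mu}.$$
Both $Q$ and $Q_B$ have variance at most $\mu$. By the Cauchy--Schwarz inequality and $\varphi\le\delta\mu$,
$$\E[GQ_B/Q]\ge\frac{\varphi\mu_B}{\mu}-\frac{2\sqrt{\varphi\mu}}{\mu}\ge\frac{\varphi\mu_B}{\mu}-2\sqrt\delta .$$
The total contribution is therefore at most $(Y-\varphi)\mu_B/\mu+2\sqrt\delta\le|Y-f|+2\sqrt\delta$.
\end{proof}

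\subsection{Repairing the Deficit}

A small deficit still allows large errors for rare valuations, and these valuations may pay almost all of the revenue. The next lemma removes the errors completely.

\begin{lemma}\label{lem:repair}
If an implementable rule $z$ has deficit at most $\eps^2$, then the rule $((1-2\eps)x_c)$ is implementable.
\end{lemma}
\begin{proof}
Let $e_c(v)=(x_c(v)-z_c(v))^+$. Call $v$ \emph{bad} for $c$ if $\|e_c(v)\|>\eps$, and let $\beta_c$ be the probability that $c$ is bad. Each bidder raises her hand with probability $\min\{1,\|e_c(v)\|/\eps\}$. The expected number of raised hands is at most $\eps$. Bad bidders always raise their hands, so also $\sum_c\beta_c\le\eps$. Allocate as follows.
\begin{enumerate}
\item If exactly one bidder $c$ is bad, give her a random feasible collection with marginals $x_c(v)$, and allocate nothing else. Such a lottery exists, since $\M$ offers it. If several bidders are bad, allocate nothing.
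\item If no bidder is bad, toss a coin.
\begin{enumerate}
\item With probability $1-\eps$, replace each bidder $c$, independently with probability $\beta_c$, by a dummy conditioned on being bad. Then run the procedure that implements $z$.
\item With probability $\eps$, check whether exactly one hand is raised. If so, give that bidder $c$ a single lot, choosing $\ell$ with probability $e_{c\ell}(v)/\|e_c(v)\|$.
\end{enumerate}
\end{enumerate}
A bad valuation gets at least $(1-\eps)x_c(v)$. Now suppose that $v$ is not bad for $c$. Conditioned on no other bidder being bad, the replacements in step 2(a) restore the original law of the other bidders' valuations. So this step gives $c$ exactly
$$(1-\eps)\prod_{c'}(1-\beta_{c'})\cdot z_c(v)\ \ge\ (1-\eps)^2z_c(v),$$
where the product includes $c$ itself. With probability at least $1-\eps$ no other hand is raised, and in that case no other bidder is bad. So step 2(b) gives her at least $\eps(1-\eps)e_c(v)/\eps$. In total she gets at least $(1-2\eps)(z_c(v)+e_c(v))\ge(1-2\eps)x_c(v)$.
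\end{proof}

\subsection{Putting the Pieces Together}

By Lemmas~\ref{lem:active} and~\ref{lem:inactive}, Equation~\eqref{eq:supply}, and the choice of $\delta$ and $\eta$, the expected deficit is at most
$$2m\sqrt{\eta d/\delta}+2d\sqrt\eta+2d\sqrt\delta\le\eps^2/4 .$$
By \eqref{eq:t}, the expected number of sampled bidders is at most $6m/(\delta\eta)$. By Markov's inequality, each of the following events has probability at most $1/4$: the deficit exceeds $\eps^2$; more than $24m/(\delta\eta)$ bidders are sampled.

Let $N=\sum_it_i\xi_i$ and $R'=\sum_it_i\xi_ir_i$. By \eqref{eq:var}, their means are $n$ and $R$, and their variances are at most $\eta n^2$ and $\eta R^2$. Hence each of the events $N>(1+\eps)n$ and $R'<(1-\eps)R$ has probability at most $\eta/\eps^2<1/8$.

Fix a sample $\xi$ that avoids all four events. By Lemmas~\ref{lem:repair} and~\ref{lem:scale}, there is an economy of $n$ bidders whose revenue is at least
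$$\frac{(1-2\eps)(1-\eps)}{1+\eps}R\ge(1-4\eps)R .$$
It uses at most $24m/(\delta\eta)=O(m^3d^5/\eps^{12})$ distributions. This proves Theorem~\ref{thm:main}.

\section{A Linear Bound for Additive Bidders}

\begin{theorem}\label{thm:add}
If all valuations are additive, then for every $n$ and $0<\eps<1/10$, some $O(m\log(1/\eps)/\eps^2)$-simple economy obtains a $(1-\eps)$-fraction of the ideal revenue.
\end{theorem}

Here the items can be allocated separately, so we can use Border's theorem for asymmetric bidders \cite{B91,M11,CKM13}. It states that, for independent bidders, a single-item rule $(z_c)$ is implementable if and only if
\begin{equation}\label{eq:border}
\sum_c\E[z_c\one_{A_c}]\le1-\prod_c(1-\Pr[A_c])
\end{equation}
for all measurable sets $A_c$ of valuations. We show that preserving a few statistics of each item approximately preserves all of these inequalities.

\begin{proof}
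Use the notation of Section~\ref{sec:interim}, with the items as lots. Put $\gamma=\eps/\ln(1/\eps)$, $\Gamma=\{0,\gamma,\dots,\lceil1/\gamma\rceil\gamma\}$ and $K=m|\Gamma|+1$. Bidder $i$ is \emph{heavy} if $r_i>\eps R/K$, or if $\E[x_{ij}]>\gamma\eps$ for some item $j$. Let $I$ be the set of the other, \emph{light}, bidders. There are $O(m/(\gamma\eps))$ heavy bidders.

Maximize $\sum_{i\in I}w_ir_i$ over $w\ge0$, subject to $\sum_{i\in I}w_i\le|I|$ and
\begin{equation}\label{eq:lp}
\sum_{i\in I}w_i\,\E(x_{ij}-\tau)^+\le\sum_{i\in I}\E(x_{ij}-\tau)^+\qquad(j\in[m],\ \tau\in\Gamma).
\end{equation}
The all-ones vector is feasible, and an optimal vertex $w$ has at most $K$ nonzero entries. The new economy has the heavy bidders and $\lfloor w_i\rfloor$ copies of each $i\in I$. It has at most $n$ bidders and $O(m/(\gamma\eps))$ distributions. Rounding down loses at most $\eps R$, so $R'\ge(1-\eps)R$. By Lemma~\ref{lem:scale}, and after rescaling $\eps$, it suffices to show that $(1-6\eps)x$ satisfies \eqref{eq:border} in the new economy.

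Fix an item, drop its index, and fix sets $A_c$. Let $Z_H$ and $Z_I$ be the sums of $\E[x_c\one_{A_c}]$ over the heavy bidders and over the light copies. Let $\pi$ be the product of $1-\Pr[A_c]$ over the heavy bidders, and let $\lambda$ be the sum of $\Pr[A_c]$ over the light copies. The right side of \eqref{eq:border} is at least $\rho=1-\pi e^{-\lambda}$. We prove that $Z_H+Z_I\le(1+6\eps)\rho$.

\paragraph{Case I: $\lambda\ge\ln(1/\eps)$.} Then $\rho\ge1-\eps$, while \eqref{eq:lp} with $\tau=0$ gives $Z_H+Z_I\le1$.

\paragraph{Case II: $\lambda<\ln(1/\eps)$.} Let $\sigma$ be the smallest number that is at least $\gamma$ and satisfies $\sum_{i\in I}\Pr[x_i>\sigma]\le\lambda$. In the original economy choose events $B_i$ with $\{x_i>\sigma\}\subseteq B_i\subseteq\{x_i\ge\sigma\}$. By breaking ties with independent coins, we can ensure that $\lambda'=\sum_{i\in I}\Pr[B_i]$ is at most $\lambda$, with equality unless $\sigma=\gamma$. Applying \eqref{eq:lp} at the first $\tau\in\Gamma$ with $\tau\ge\sigma$ gives
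$$Z_I\le\tau\lambda+\sum_{i\in I}\E(x_i-\sigma)^+=\tau\lambda-\sigma\lambda'+\sum_{i\in I}\E[x_i\one_{B_i}]\le2\gamma\lambda+\sum_{i\in I}\E[x_i\one_{B_i}] .$$
For a light bidder, $\Pr[B_i]\le\E[x_i]/\gamma\le\eps$, and so $1-\Pr[B_i]\ge e^{-\Pr[B_i]/(1-\eps)}$. Since $\M$ allocates the item at most once,
$$Z_H+\sum_{i\in I}\E[x_i\one_{B_i}]\le1-\pi\prod_{i\in I}(1-\Pr[B_i])\le1-\pi e^{-\lambda/(1-\eps)}\le\frac{\rho}{1-\eps}.$$
The last step holds because $s\mapsto1-\pi e^{-s}$ is concave and non-negative. Finally, $\gamma\lambda\le\eps\min\{1,\lambda\}\le2\eps\rho$. Altogether, $Z_H+Z_I\le(1/(1-\eps)+4\eps)\rho\le(1+6\eps)\rho$.
\end{proof}

\section{An Impossibility Result for Gross Substitutes}

\begin{theorem}\label{thm:lower}
For all integers $g\ge4$ and $k\ge1$ there is an instance with at most $2^{O(g^2)}\log(2k)$ items, in which every valuation is a multiple of a matroid rank function, and every $k$-simple economy obtains at most a $400/g$-fraction of the ideal revenue.
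\end{theorem}

Worthless items can always be added. Thus a constant $g$ gives the bound $2^{\Omega(m)}$ of the introduction, and $g=\Theta(\sqrt{\log m})$ gives the bound for $2^{m^{0.99}}$ segments.

Each segment in the construction has many levels of valuations, arranged as in an equal-revenue distribution. To earn from all levels, the seller must give each level bundles that the higher levels value less. Such bundles exist, but they fit together only in particular partitions, which depend on the segments of the winners. In a diverse economy a bidder cannot predict who will win with her. In a $k$-simple economy she can prepare for all $k$ segments at once, and this lets her imitate the level below hers. The notation of this section is independent of the previous ones.

\subsection{Defining the Items and the Matroids}

Let $L=g^2$. For $\ell\in[L]$ let $u_\ell=2^{L+1-\ell}$ and $M_\ell=gu_\ell\ge8$. Write $M=M_1=g2^L$, so that $2^\ell M_\ell=2M$. Let $n$ be a prime with $4Mk<n\le8Mk$. There are $n$ segments, named by the elements of the field $\F_n$. Let $r$ be the first multiple of $12g$ above $300g^2M^3\ln n$, and let $\Delta=r/(12g)$. The items form $L$ disjoint \emph{blocks}, and block $\ell$ has $M_\ell r$ items. In total there are at most $2Mr=2^{O(g^2)}\log(2k)$ items.

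A \emph{record} $t$ of level $\ell$ consists of distinct segments $i_1,\dots,i_{M_\ell}$ and a label $a_{ss'}\in\F_n$ for every ordered pair of positions $s\ne s'$. Each such record is associated with a partition of block $\ell$ into \emph{parts} $P_{t,1},\dots,P_{t,M_\ell}$ of size $r$. Random partitions satisfy the following claim, which is proved in Appendix~\ref{app}.

\begin{claim}\label{clm:parts}
The partitions can be chosen so that:
\begin{enumerate}
\item[(a)] $|P_{t,s}\cap P_{t',s'}|\le r/2$ whenever $(t,s)\ne(t',s')$;
\item[(b)] any $u_\ell$ parts that belong to distinct records of level $\ell$ cover at most $u_\ell(r-\Delta)$ items.
\end{enumerate}
\end{claim}

We use the following fact from \cite{BKSYY23}. Suppose that subsets $H_j$ of a ground set of size at least $r$, and integers $r_j\ge0$, satisfy $|H_j\cap H_{j'}|\le r_j+r_{j'}-r$ for all $j\ne j'$. Then the sets $I$ with $|I|\le r$ and $|I\cap H_j|\le r_j$ for all $j$ are the independent sets of a matroid.

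Declare an arbitrary set of parts to be \emph{capped}. By (a) and this fact, we get a matroid in which $I$ is independent if $|I|\le r$ and $|I\cap P|\le r-\Delta$ for every capped part $P$. A capped part has rank $r-\Delta$, and by (a) an uncapped part has rank $r$.

\begin{claim}\label{clm:rank}
Let $w$ and $w'$ be the rank functions of two such matroids, and let $S$ be a bundle. Then $w(S)-w'(S)\le\Delta$. If $w(S)>w'(S)$, then some part $P$ is capped in $w'$, is uncapped in $w$, and has $|S\cap P|>r-\Delta$.
\end{claim}
\begin{proof}
Both ranks lie between $\min\{|S|,r-\Delta\}$ and $\min\{|S|,r\}$. If $w(S)>w'(S)$, then a largest $w$-independent subset of $S$ is dependent in $w'$. It must therefore exceed a cap of $w'$ that is not a cap of $w$.
\end{proof}

\subsection{Defining the Distributions}

Let $\theta=8M/n$. A bidder has a level in $\{0,\dots,L\}$, with $\Pr[\text{level}\ge\ell]=\theta2^{-\ell}$ for $\ell\in[L]$. At level $0$ her valuation is zero. At level $\ell\ge1$ her \emph{type} is $(\ell,f_1,\dots,f_L)$, where the $f_h$ are independent uniform polynomials over $\F_n$ of degree less than $k$.

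If the bidder belongs to segment $i$, her valuation is $2^\ell w$. Here $w$ is the rank function in which $P_{t,s}$ is uncapped exactly when $i_s=i$ and one of the following holds:
\begin{itemize}
\item $t$ has level $\ell$, and $a_{ss'}=f_\ell(i_{s'})$ for \emph{every} $s'\ne s$;
\item $t$ has level $h<\ell$, and $a_{ss'}=f_h(i_{s'})+i_{s'}^k$ for \emph{some} $s'\ne s$.
\end{itemize}
The valuation determines $\ell$ and $f_\ell$, and the mechanism below uses nothing else. Among $n$ bidders, the expected number at level $\ell$ is $2M_\ell$ for $1\le\ell<L$, and $4M_L$ for $\ell=L$.

\subsection{The Revenue of the Diverse Economy}

\begin{lemma}\label{lem:diverse}
The economy with one bidder from each segment has revenue at least $g^2M\Delta/4$.
\end{lemma}
\begin{proof}
Sell each block $\ell$ separately. If at least $M_\ell$ bidders report level $\ell$, choose a uniformly random ordered tuple $i_1,\dots,i_{M_\ell}$ of distinct such bidders. Form a record $t$ by letting $a_{ss'}$ be the value at $i_{s'}$ of the polynomial $f_\ell$ reported by $i_s$. Bidder $i_s$ gets $P_{t,s}$ and pays $2^\ell\Delta/2$.

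The number of bidders at level $\ell$ is binomial with mean $\mu\in\{2M_\ell,4M_\ell\}$. By Chebyshev's inequality, it is below $M_\ell$ with probability at most $4/\mu\le1/4$. By symmetry, a bidder who reports level $\ell$ is chosen with a probability that depends only on $\ell$ and is at least $\frac34M_\ell/\mu>1/8$. Cancel the sale of each block with an independent coin, so that every report of a positive level wins with probability exactly $1/8$.

A truthful winner at level $\ell\ge1$ gets an uncapped part, so her utility is $2^\ell(r-\Delta/2)$. We compare this with her expected utility, conditioned on winning, after a false report.
\begin{itemize}
\item If she reports another type of level $\ell$, the price is the same and her value is at most $2^\ell r$.
\item If she reports a higher level, she gets a capped part, which is worth $2^\ell(r-\Delta)$.
\item Suppose that she reports a level $1\le h<\ell$ and a polynomial $f'_h$. Her part is uncapped only if another winner of block $h$ is a root of $f_h(X)+X^k-f'_h(X)$. This polynomial has at most $k$ roots, and the other winners form a uniformly random set of $M_h-1$ other segments. So the part is uncapped with probability at most $Mk/(n-1)\le1/2$, and its expected value is at most $2^\ell(r-\Delta/2)$.
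\end{itemize}
No such report is profitable. Reporting level $0$ gives utility $0$, and a bidder at level $0$ has nothing to gain. The mechanism is thus BIC and individually rational. Its revenue is at least $\sum_\ell2M_\ell\cdot\frac18\cdot2^\ell\Delta/2=LM\Delta/4$.
\end{proof}

\subsection{The Revenue of a Simple Economy}

Fix a $k$-simple economy and a mechanism for it. Let $J\subseteq\F_n$ be a set of size $k$ that contains the segments used, and let $q(X)=\prod_{j\in J}(X-j)$. The \emph{successor} of a type $(\ell,f_1,\dots,f_L)$ with $\ell<L$ is the type of level $\ell+1$ in which $f_\ell$ is replaced by $f_\ell+q-X^k$, and the other polynomials are unchanged. Since $q$ is monic of degree $k$, this is a bijection between the types of consecutive levels.

Consider a bidder at level $1\le\ell<L$ who receives a bundle $S$. Let $w$ and $w^+$ be the rank functions of her type and of its successor, both in her own segment. Call her \emph{protected} if $w(S)>w^+(S)$.

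\begin{lemma}\label{lem:protected}
In every allocation, fewer than $u_\ell$ bidders at level $\ell$ are protected.
\end{lemma}
\begin{proof}
By Claim~\ref{clm:rank}, a protected bidder holds more than $r-\Delta$ items of a part $P_{t,s}$ that is uncapped in $w$ and capped in $w^+$. The two matroids cap the same parts in the blocks below $\ell$, and $w$ caps all parts in the blocks above $\ell$. So $t$ has level $\ell$, the segment $i_s$ is the bidder's own, and $a_{ss'}=f_\ell(i_{s'})$ for all $s'\ne s$.

Since the part is capped in $w^+$, we also have $a_{ss'}\ne f_\ell(i_{s'})+q(i_{s'})$ for all $s'\ne s$. Hence $q(i_{s'})\ne0$, that is, $i_{s'}\notin J$. Thus $s$ is the only position of $t$ whose segment lies in $J$.

Two protected bidders with the same record would therefore have the same part. This is impossible, because each would hold more than half of it. So the records of the protected bidders are distinct. If there were $u_\ell$ such bidders, their parts would cover more than $u_\ell(r-\Delta)$ items, contrary to Claim~\ref{clm:parts}(b).
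\end{proof}

\begin{lemma}\label{lem:simple}
The revenue of the mechanism is at most $100gM\Delta$.
\end{lemma}
\begin{proof}
Fix a bidder. Draw a uniform type of level $1$ and take its successors, which gives a uniform type of each level. For the type of level $\ell$, let $w_\ell$ be its rank function, let $S_\ell$ be the random bundle that it receives, and let $p_\ell$ be its expected payment, averaged over the draw. Put $p_0=0$ and $S_0=\emptyset$. Individual rationality for $\ell=1$, and BIC for $\ell>1$, give
$$p_\ell-p_{\ell-1}\le2^\ell\,\E[w_\ell(S_\ell)-w_\ell(S_{\ell-1})].$$
At level $0$ the bidder pays at most $0$. Her expected payment is therefore at most
\begin{align*}
\sum_{\ell=1}^L\theta2^{-\ell}(p_\ell-p_{\ell-1})
&\le\theta\,\E[w_L(S_L)]+\theta\sum_{\ell=1}^{L-1}\E[w_\ell(S_\ell)-w_{\ell+1}(S_\ell)]\\
&\le\theta r+\theta\Delta\sum_{\ell=1}^{L-1}\Pr[\text{protected}\mid\text{level }\ell]&&\text{(by Claim~\ref{clm:rank})}\\
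&=\theta r+\Delta\sum_{\ell=1}^{L-1}2^{\ell+1}\Pr[\text{protected and at level }\ell].
\end{align*}
Now sum over the $n$ bidders. By Lemma~\ref{lem:protected}, the revenue is at most
$$8Mr+\Delta\sum_{\ell=1}^{L-1}2^{\ell+1}u_\ell\le96gM\Delta+L2^{L+2}\Delta=100gM\Delta .\qedhere$$
\end{proof}

The ratio between the bounds of Lemmas~\ref{lem:simple} and~\ref{lem:diverse} is $400/g$. This proves Theorem~\ref{thm:lower}.

\section{Welfare in Simple Economies}

The welfare of an economy is the expected total value of an optimal allocation. The \emph{ideal welfare} $W$, which we assume to be finite, is the largest welfare of an economy.

\begin{theorem}\label{thm:welfare}
If all valuations are subadditive, then for every $n$ and $\eps>0$, some $O(m^2/\eps^3)$-simple economy has welfare at least $(1-\eps)W$.
\end{theorem}

\begin{proof}
Let $\eps<1/20$, let $\econ$ have welfare $W$, and put $C=4m+4/\eps$. We may assume that $n>C$, since otherwise $\econ$ is already simple. A bidder is \emph{strong} for item $j$ if $v(\{j\})$ exceeds a threshold $\tau_j\ge0$, with ties broken by a coin that we regard as part of her valuation. Choose the threshold and the coin so that the expected number of bidders in $\econ$ who are strong for $j$ is exactly $C$.

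A bidder is now \emph{active} if she is strong for some item. Let $a_i$ be the probability that $i$ is active, so that $\sum_ia_i\le mC$. Sample $\econ_\xi$ and fill the seats as in Section~\ref{sec:sample}, with $b_i=a_i+1/n$ and $\eta=\eps^2$. All probabilities below include the choice of $\xi$. The profile $V$ has the law of $\econ$. Given $V$, an active seat is held by a real bidder with probability at least $1-\eta$, by \eqref{eq:seat}.

Let $X_j$ be the number of seated real bidders who are strong for $j$. It is a sum of independent indicators, with mean between $(1-\eta)C$ and $C$. By Chebyshev's inequality, $\Pr[X_j<m]\le4/C\le\eps$.

Take an optimal allocation for $V$, and give the seated real bidders their bundles. By subadditivity, the bundle $S$ of an inactive seat is worth at most $\sum_{j\in S}\tau_j$. Hand out the items of the inactive seats one at a time, giving item $j$ to a real bidder who is strong for $j$ and holds nothing yet. Such a bidder exists whenever $X_j\ge m$. Hence the welfare $W_\xi$ of $\econ_\xi$ satisfies
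$$\E[W_\xi]\ge(1-\eta)W-\eps\sum_j\tau_j .$$
Handing out all items in the same way in $\econ$ shows that $W\ge(1-\eps)\sum_j\tau_j$. So $\E[W_\xi]\ge(1-3\eps)W$.

Let $N$ be the size of $\econ_\xi$. Bring it to $n$ by dropping the bidders with the smallest expected values in the optimal allocation, or by adding copies. The resulting welfare $W'_\xi$ satisfies $\min\{1,n/N\}W_\xi\le W'_\xi\le W$. Therefore $W_\xi\le W'_\xi+(N/n-1)^+W$. By \eqref{eq:var}, $\E(N/n-1)^+\le\sqrt\eta=\eps$, so the non-negative variable $W-W'_\xi$ has mean at most $4\eps W$. By \eqref{eq:t}, the expected number of distributions used is at most $2(mC+1)/\eta=O(m^2/\eps^3)$. By Markov's inequality, there is a sample for which both quantities are at most three times these bounds. Rescaling $\eps$ completes the proof.
\end{proof}

The theorem fails without subadditivity. Let $m$ be even, and let $B_1,\dots,B_h$ be the $h=2^{\Omega(m)}$ bundles of size $m/2$ that contain item $1$ but not item $2$. A bidder from segment $j\in[h]$ is single-minded for $B_j$, with value $1$. A bidder from segment $0$ is, with probability $10/h$, single-minded for the complement of a uniformly random $B_j$, with value $1$; otherwise her valuation is zero. Let $n=2h$. Taking $h$ bidders from segment $0$ and one from each other segment gives welfare at least $2-e^{-10}$. In a $k$-simple economy, two bidders can be satisfied only if someone wants the complement of one of the at most $k$ bundles $B_j$ in use. The welfare is thus at most $1+20k/h$.

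\appendix
\section{Missing Proofs}\label{app}

\begin{proof}[Completion of the proof of Lemma~\ref{lem:corr}]
We use induction on the number of seats. Let $\xi'$ and $V'$ be the first $n-1$ coordinates of $\xi$ and $V$. Put $G=\E[g(V)\mid\xi]$ and $\bar g(V')=\E[g(V)\mid V']$. By the law of total variance,
$$\Var G=\Var\big(\E[\bar g(V')\mid\xi']\big)+\E\big[\Var(G\mid\xi')\big].$$
By induction, the first term is at most $\eta\Var\bar g(V')$. For the second term, fix $\xi'$ and let $h(u)=\E[g(V',u)\mid\xi']$. Then $G=\E[h(V_n)\mid\xi_n]$. The single-coordinate case and the convexity of the variance give
$$\Var(G\mid\xi')\le\eta\Var h(V_n)\le\eta\,\E\big[\Var(g(V)\mid V')\,\big|\,\xi'\big].$$
Hence $\Var G\le\eta\big(\Var\bar g(V')+\E[\Var(g(V)\mid V')]\big)=\eta\Var g(V)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:parts}]
Arrange block $\ell$ in $r$ columns of $M_\ell$ items. Independently for each record of level $\ell$ and each column, match the items of the column to the $M_\ell$ parts by a uniformly random bijection.

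For (a), parts of the same record or of different blocks are disjoint. For any other pair, the size of the intersection is binomial with parameters $r$ and $1/M_\ell\le1/8$. By Hoeffding's inequality, it exceeds $r/2$ with probability at most $e^{-r/4}$.

For (b), fix $u=u_\ell\ge2$ parts of distinct records. The numbers of items that they cover in the different columns are independent and lie in $[0,u]$. By the Bonferroni inequalities and $M_\ell=gu$, each of these numbers has mean at most
$$u-\binom u2\frac1{M_\ell}+\binom u3\frac1{M_\ell^2}\le u-\frac{u-1}{3g}\le u-\frac{u}{6g}.$$
By Hoeffding's inequality, their sum exceeds $ur(1-\frac1{12g})=u(r-\Delta)$ with probability at most $e^{-r/(72g^2)}$.

By the choice of $r$, both failure probabilities are at most $n^{-4M^3}$. There are at most $n^{M^2}$ records of each level, and hence at most $LMn^{M^2}\le n^{2M^2}$ parts. Each condition concerns a set of at most $M$ parts, so there are at most $n^{3M^3}$ conditions. A union bound completes the proof.
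\end{proof}

\end{document}
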